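# Non-reduced commuting schemes of symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the commuting scheme of a symmetric pair in characteristic zero need not be reduced. Thus the Artin–Hochster conjecture, recently proved for reductive Lie algebras by Sempliner and Yang, does not extend to symmetric pairs.

Our main result determines exactly when the commuting scheme of $(\mathfrak{gl}_{p+q},\mathfrak{gl}_p\oplus\mathfrak{gl}_q)$ is generically reduced. Using a local model built from Higgs bundles on the projective line, we also compute the multiplicities of a family of components. These are products of binomial coefficients, and they can grow exponentially with $p$.

## 1. Introduction

Let $\mathfrak g$ be a reductive Lie algebra over an algebraically closed field $k$ of characteristic zero. The equation $[x,y]=0$ defines the *commuting scheme* in $\mathfrak g\times\mathfrak g$. It is irreducible, by Motzkin–Taussky [MT55] for $\mathfrak{gl}_n$ and by Richardson [Ric79] in general. A conjecture going back to Artin and Hochster predicts that it is reduced. Sempliner and Yang [SY26] have now proved this, by showing that it is normal and Cohen–Macaulay.

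The same construction makes sense for a *symmetric pair*. If $\mathfrak g=\mathfrak k\oplus\mathfrak p$ is the eigenspace decomposition of an involution, one takes the subscheme of $\mathfrak p\times\mathfrak p$ defined by $[x,y]=0$. The previous case is recovered from the involution exchanging the two factors of $\mathfrak g\oplus\mathfrak g$. For pairs of maximal rank, Panyushev [Pan94] proved that this scheme is a reduced, irreducible complete intersection.

In general it has several components. Panyushev and Yakimova [PY07] showed that their number is unbounded, and Bulois [Bul11] used *rigid pairs*, which are points with open orbit, to determine all the reducible cases. To our knowledge, it has remained open whether the commuting scheme of a symmetric pair is always reduced.

The purpose of this paper is to answer that question in the negative. Let $\mathfrak C_{p,q}$ be the commuting scheme of $(\mathfrak{gl}_{p+q},\mathfrak{gl}_p\oplus\mathfrak{gl}_q)$. It parameterizes pairs of commuting block matrices of the shape $\left(\begin{smallmatrix}0&*\\ *&0\end{smallmatrix}\right)$, with diagonal blocks of sizes $p$ and $q$. Our main result is:

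**Theorem 1.1.** *Let $1\le p\le q$. Then $\mathfrak C_{p,q}$ is generically reduced if and only if one of the following holds:*

1. *$q\le p+1$;*
2. *$p\le 4$ and $q\ge 2p$.*

*In particular $\mathfrak C_{3,5}$ is not reduced, and neither is $\mathfrak C_{p,q}$ for any $p\ge5$ and $q\ge p+2$.*

The *multiplicity* of an irreducible component is the length of the local ring at its generic point. Our second result measures how far $\mathfrak C_{p,q}$ is from being reduced.

**Theorem 1.2.** *Let $r=q-p\ge1$. To each sequence of integers $\lambda_1\ge\dots\ge\lambda_r\ge0$ with $|\lambda|:=\sum\lambda_i\le p$ there corresponds an irreducible component $\mathfrak C_\lambda$ of $\mathfrak C_{p,q}$, of dimension $2pq+p-|\lambda|$. If $\lambda_i-\lambda_{i+1}\ge2$ for all $i<r$, then $\mathfrak C_\lambda$ has multiplicity*
$$\prod_{i=1}^{r-1}\binom ri^{\lambda_i-\lambda_{i+1}-2}.$$
*For example, $\mathfrak C_{p,p+2}$ has a component of multiplicity $2^{p-2}$ for every $p\ge2$.*

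Our strategy is to split off the part of a commuting pair that is supported away from the origin. This reduces both theorems to statements about components consisting of nilpotent pairs. On a certain open set, the nilpotent pairs are framed Higgs bundles on $\mathbb P^1$. The failure of reducedness is then visible on tangent spaces, and the multiplicities come from the Hilbert scheme of a multiple line. The positive half of Theorem 1.1 must also account for components outside this open set. For those we use a dimension estimate and a smooth correspondence between different values of $q$.

Several ingredients have earlier sources. Panyushev and Yakimova [PY07] used matrix pencils to construct components of $\mathfrak C_{p,q}$, and they proved that $\mathfrak C_{p,p}$ is irreducible. The scheme $\mathfrak C_{p,q}$ is also a scheme of modules over the preprojective algebra of the Kronecker quiver. Components of preprojective varieties without a dense orbit are familiar from the work of Geiss, Leclerc and Schröer [GS05, GLS11], and this is the mechanism behind our examples. The correspondence in Section 5.2 is a form of Lusztig's reduction at a vertex [Lus91]. The formula in Theorem 1.2 is the genus zero counterpart of the Hausel–Hitchin formula for very stable components of the global nilpotent cone [HH22]. We give direct proofs of all the versions we need.

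We do not decide whether $\mathfrak C_{p,q}$ has embedded components in cases (1) and (2). We list all irreducible components only when $q\le p+1$.

### Outline of the paper

Part I constructs the local models. Section 2 carries out the reduction to nilpotent components, and Section 3 introduces the Higgs bundles. Part II contains the computations. Section 4 proves Theorem 1.2, Section 5 treats the generically reduced cases, and Section 6 completes the proof of Theorem 1.1.

# Part I. Local models

## 2. Reduction to nilpotent components

### 2.1. Graded modules

Fix $V=V_0\oplus V_1$ with $\dim V_0=p$ and $\dim V_1=q$, where for now $p,q\ge0$ are arbitrary. Then $\mathfrak k$ and $\mathfrak p$ are the even and odd endomorphisms of $V$. The connected group $K=\mathrm{GL}(V_0)\times\mathrm{GL}(V_1)$ acts on $\mathfrak C_{p,q}$ and preserves each irreducible component.

By a *module* we mean a finite dimensional $\mathbb Z/2$-graded $k[x,y]$-module on which $x$ and $y$ act by odd operators. The $k$-points of $\mathfrak C_{p,q}$ are the module structures on $V$. We write $\operatorname{End}(M)$ for the algebra of even endomorphisms of a module $M$.

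Put $U=kx\oplus ky$. A pair in $\mathfrak p\times\mathfrak p$ is the same as a pair of linear maps
$$a:V_0\otimes U\to V_1,\quad a(v\otimes t)=tv,$$
$$b:V_1\to V_0\otimes U,\quad b(w)=yw\otimes x-xw\otimes y.$$
The equations $xy=yx$ on $V_1$ and on $V_0$ become, respectively,
$$ab=0,\qquad \operatorname{tr}_U(ba)=0. \tag{2.1}$$
Here $\operatorname{tr}_U:\operatorname{End}(V_0\otimes U)\to\operatorname{End}(V_0)$ is the partial trace.

There are two symmetries. Exchanging $V_0$ and $V_1$ gives $\mathfrak C_{p,q}\cong\mathfrak C_{q,p}$. Transposing $x$ and $y$ gives an automorphism of $\mathfrak C_{p,q}$, which we call *duality*. It exchanges the ranks of $a$ and $b$.

**Lemma 2.1.** *For a module $M\in\mathfrak C_{p,q}(k)$,*
$$\dim T_M\mathfrak C_{p,q}=2pq-(q-p)^2+\dim\operatorname{End}(M).$$

*Proof.* The tangent space is the kernel of the map $\mathfrak p\times\mathfrak p\to\mathfrak k$ given by $(\xi,\eta)\mapsto[\xi,y]+[x,\eta]$. The trace form is nondegenerate on $\mathfrak k$ and on $\mathfrak p$. An element of $\mathfrak k$ is orthogonal to the image exactly when it commutes with $x$ and $y$. So the kernel has dimension $4pq-(p^2+q^2)+\dim\operatorname{End}(M)$. ∎

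A module is *nilpotent* if $x$ and $y$ act nilpotently. An irreducible component of $\mathfrak C_{p,q}$ is *nilpotent* if all of its $k$-points are. For instance, $\mathfrak C_{0,q}$ is a reduced point, and this point is a nilpotent component.

**Lemma 2.2.** *Every nilpotent component of $\mathfrak C_{p,q}$ has dimension $2pq$.*

*Proof.* A nilpotent $x\in\mathfrak p$ has a homogeneous Jordan basis, so such elements form finitely many $K$-orbits. The centralizer of $x$ in $\mathfrak p$ is $[\mathfrak k,x]^\perp$. Hence the commuting pairs with $x$ in a given orbit form a vector bundle over that orbit, of total dimension $\dim\mathfrak p=2pq$. A nilpotent component lies in the closure of one of these finitely many irreducible sets, and so equals that closure. ∎

### 2.2. Splitting off the invertible part

Let $\mathcal U_n\subseteq\mathfrak C_{n,n}$ be the open set of modules on which some $t\in U$ acts invertibly.

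**Lemma 2.3.** *The scheme $\mathcal U_n$ is irreducible and generically smooth, of dimension $2n^2+n$.*

*Proof.* Suppose first that $x$ is invertible, and put $u=x^2|_{V_0}$ and $v=x^{-1}y|_{V_0}$. The equation $xy=yx$ on $V_0$ determines $y|_{V_1}$. The equation on $V_1$ then reads $uv=vu$. Thus $(x|_{V_0},u,v)$ identifies this open subscheme with
$$\mathrm{GL}_n\times\{(u,v)\in\mathrm{GL}_n\times\mathfrak{gl}_n: uv=vu\}.$$
The variety of commuting pairs of $n\times n$ matrices is irreducible of dimension $n^2+n$ [MT55]. The commuting scheme is smooth where $u$ has distinct eigenvalues, being a vector bundle over that locus. Finally, $\mathcal U_n$ is swept out from this open subscheme by the connected group $\mathrm{GL}(U)$. ∎

Every module decomposes canonically as $M=N\oplus M'$, where $N$ is supported at the origin of $\operatorname{Spec}k[x,y]$ and $M'$ is supported away from it. For general $t\in U$ we have $N=\ker t^{p+q}$ and $M'=\operatorname{im}t^{p+q}$. So both summands are graded, and $M'$ has graded dimension $(n,n)$ for some $n=n(M)$. Since $2n(M)=\max_t\operatorname{rank}t^{p+q}$, the function $n(M)$ is lower semicontinuous.

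Throughout, $\Lambda$ denotes an Artinian local $k$-algebra with residue field $k$. We write $\widehat{\mathcal O}_M$ for the complete local ring of the relevant commuting scheme at $M$. The next lemma is a block diagonalization argument; compare [Man24, §4.1], which uses one for Galois deformation rings.

**Lemma 2.4.** *Let $N\in\mathfrak C_{p',q'}(k)$ be nilpotent and let $M'\in\mathcal U_n(k)$. Then $\widehat{\mathcal O}_{N\oplus M'}$ is a power series ring in $2n(p'+q')$ variables over $\widehat{\mathcal O}_N\widehat\otimes_k\widehat{\mathcal O}_{M'}$.*

*Proof.* Choose $t\in U$ invertible on $M'$. Given a lift of $N\oplus M'$ to $\Lambda$, Fitting's lemma gives
$$V\otimes\Lambda=\ker t^j\oplus\operatorname{im}t^j\qquad(j\gg0).$$
The summands are graded, free over $\Lambda$, and stable under $x$ and $y$. They reduce to $N$ and $M'$. Hence they are the graphs of unique even linear maps $N\to M'\otimes\mathfrak m_\Lambda$ and $M'\to N\otimes\mathfrak m_\Lambda$.

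So a lift of $N\oplus M'$ is the same as a lift of $N$, a lift of $M'$, and an arbitrary pair of such maps. This description is functorial in $\Lambda$, and the two maps have $2n(p'+q')$ entries. ∎

We will compare multiplicities as follows. For a closed point of a $k$-scheme of finite type, the map $\mathcal O\to\widehat{\mathcal O}[[u_1,\dots,u_j]]$ is faithfully flat with regular fibers. It therefore preserves the set of lengths at minimal primes. So we have:

> $(*)$ If the complete local rings at two closed points become isomorphic after adjoining power series variables, then the same multiplicities occur among the components through the two points.

For a nilpotent component $\mathcal X$ of $\mathfrak C_{p-n,q-n}$, let $\mathcal X^{(n)}\subseteq\mathfrak C_{p,q}$ be the closure of $K\cdot(\mathcal X\oplus\mathcal U_n)$.

**Proposition 2.5.** *The irreducible components of $\mathfrak C_{p,q}$ are the sets $\mathcal X^{(n)}$, for $0\le n\le\min(p,q)$ and $\mathcal X$ a nilpotent component of $\mathfrak C_{p-n,q-n}$. These sets are pairwise distinct. The component $\mathcal X^{(n)}$ has dimension $2pq+n$, and its multiplicity is that of $\mathcal X$.*

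*Proof.* Put $p'=p-n$ and $q'=q-n$. The set $\mathcal X^{(n)}$ is irreducible. The decomposition $N\oplus M'$ is canonical, and the graded splittings of $V$ with these dimensions form a variety of dimension $2n(p'+q')$. Lemmas 2.2 and 2.3 give
$$\dim\mathcal X^{(n)}=2p'q'+(2n^2+n)+2n(p'+q')=2pq+n.$$
Choose $N\in\mathcal X$ on no other component, and a smooth point $M'\in\mathcal U_n$. By Lemma 2.4, $\widehat{\mathcal O}_{N\oplus M'}$ is a power series ring over $\widehat{\mathcal O}_N$, and it has dimension $2pq+n$. So $\mathcal X^{(n)}$ is a component, and by $(*)$ it has the multiplicity of $\mathcal X$. We recover $n$ and $\mathcal X$ from the canonical decomposition of a general point, so these components are distinct.

Conversely, let $\mathcal W$ be a component and let $n$ be the maximum of $n(M)$ on $\mathcal W$. A general $M\in\mathcal W$ has $n(M)=n$ and lies on no other component. After conjugating, write $M=N\oplus M'$, and let $\mathcal X$ be any component through $N$.

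The irreducible set $K\cdot(\mathcal X\oplus\mathcal U_n)$ contains $M$, so it lies in $\mathcal W$. The maximality of $n$ forces $\mathcal X$ to be nilpotent. Thus $\mathcal W$ contains the component $\mathcal X^{(n)}$, and they are equal. ∎

This recovers the irreducibility theorem of [PY07].

**Corollary 2.6.** *The scheme $\mathfrak C_{p,p}$ is irreducible and generically reduced, of dimension $2p^2+p$.*

*Proof.* Let $m\ge1$. A commutator has trace zero, so $\mathfrak C_{m,m}$ is defined by $2m^2-1$ equations in a space of dimension $4m^2$. All of its components therefore have dimension greater than $2m^2$, and by Lemma 2.2 none is nilpotent. So only $n=p$ occurs in Proposition 2.5. ∎

## 3. Higgs bundles on the projective line

In this section we assume $r=q-p\ge1$. Write $\mathbb P^1=\operatorname{Proj}k[x,y]$, so that $U=H^0(\mathcal O(1))$.

### 3.1. The model

A *Higgs field* on a vector bundle $E$ over $\mathbb P^1_\Lambda$ is a map $\phi:E\to E(-2)$. If $E$ has rank $r$, then
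$$\phi^r=0. \tag{3.1}$$
Indeed, the non-leading coefficients of the characteristic polynomial of $\phi$ lie in the groups $H^0(\mathbb P^1_\Lambda,\mathcal O(-2i))=0$, with $i\ge1$. Now apply the Cayley–Hamilton theorem.

Let $\mathcal V_{p,q}\subseteq\mathfrak C_{p,q}$ be the locus where every nonzero $t\in U$ is injective on $V_0$. It is open because $\mathbb P(U)$ is proper, and we give it the open subscheme structure.

**Proposition 3.1.** *The set $\mathcal V_{p,q}(\Lambda)$ is in natural bijection with the set of isomorphism classes of the following data:*

- *a vector bundle $E$ of rank $r$ on $\mathbb P^1_\Lambda$, whose reduction is globally generated of degree $p$;*
- *a Higgs field $\phi$ on $E$;*
- *a framing, meaning isomorphisms $H^0(E(-1))\cong V_0\otimes\Lambda$ and $H^0(E)\cong V_1\otimes\Lambda$.*

*An element $t\in U$ acts on $H^0(E(-1))$ by multiplication, and on $H^0(E)$ by $w\mapsto t\,\phi(w)$. For $\Lambda=k$, $\operatorname{End}(M)$ is the algebra of endomorphisms of $E$ commuting with $\phi$.*

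*Proof.* We suppress $\otimes\Lambda$. A map $a$ satisfying the injectivity condition defines
$$\alpha:V_0\otimes\mathcal O(-1)\to V_1\otimes\mathcal O,\qquad v\mapsto yv\otimes x-xv\otimes y.$$
At the point where $t$ vanishes, $\alpha$ is a nonzero multiple of $t|_{V_0}$. So $E=\operatorname{coker}\alpha$ is a globally generated bundle of rank $r$ and degree $p$, with $H^0(E)=V_1$.

For $v\in V_0$, the local sections $(xv)\otimes x^{-1}$ and $(yv)\otimes y^{-1}$ glue to a section of $E(-1)$. The connecting isomorphism $H^0(E(-1))\to V_0\otimes H^1(\mathcal O(-2))$ sends this section to $\pm v\otimes(xy)^{-1}$. This identifies $V_0$ with $H^0(E(-1))$, and $a$ with multiplication.

Conversely, let $E$ be as in the statement. Its reduction is a sum of bundles $\mathcal O(d)$ with $d\ge0$. So $H^0(E(-1))$ and $H^0(E)$ are free of ranks $p$ and $q$, and commute with base change. The sequence
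$$0\to H^0(E(-1))\otimes\mathcal O(-1)\xrightarrow{\alpha}H^0(E)\otimes\mathcal O\to E\to0$$
is exact over $k$, as one checks for $\mathcal O(d)$. Its terms are $\Lambda$-flat, so it is exact over $\Lambda$. Thus the maps $a$ correspond to framed bundles.

The Koszul sequence $0\to E(-2)\to E(-1)\otimes U\to E\to0$ identifies $\ker a$ with $H^0(E(-2))$. So $ab=0$ if and only if $t$ acts on $V_1$ by $w\mapsto t\beta(w)$, for a necessarily unique linear map $\beta:H^0(E)\to H^0(E(-2))$.

The remaining equation is $x\beta(yv)=y\beta(xv)$ for $v\in V_0$. It says that the map $H^0(E)\otimes\mathcal O\to E(-2)$ given by $\beta$ kills the image of $\alpha$. In other words, $\beta$ comes from a Higgs field. The constructions are functorial for homomorphisms, which gives the last assertion. ∎

### 3.2. Irreducible components

For $\lambda_1\ge\dots\ge\lambda_r\ge0$ with $|\lambda|=p$, put $E_\lambda=\bigoplus_i\mathcal O(\lambda_i)$. Let $\mathcal X_\lambda\subseteq\mathfrak C_{p,q}$ be the closure of the locus in $\mathcal V_{p,q}$ where $E\cong E_\lambda$.

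**Proposition 3.2.** *The sets $\mathcal X_\lambda$ are distinct nilpotent components of $\mathfrak C_{p,q}$. The component $\mathcal X_\lambda$ has multiplicity one if and only if, for some Higgs field $\phi$ on $E_\lambda$, the map*
$$\operatorname{ad}\phi:\operatorname{End}(E_\lambda)\to\operatorname{Hom}(E_\lambda,E_\lambda(-2))$$
*is surjective.*

*Proof.* Serre duality and Riemann–Roch give
$$\dim\operatorname{End}(E_\lambda)-\dim\operatorname{Hom}(E_\lambda,E_\lambda(-2))=r^2. \tag{3.2}$$
The maps $a$ with $E\cong E_\lambda$ form one $K$-orbit, with stabilizer $\operatorname{Aut}(E_\lambda)$. The corresponding locus in $\mathcal V_{p,q}$ is a vector bundle over this orbit, with fiber $\operatorname{Hom}(E_\lambda,E_\lambda(-2))$. By (3.2) it is irreducible of dimension $p^2+q^2-r^2=2pq$.

These finitely many disjoint, locally closed loci cover an open subset of $\mathfrak C_{p,q}$, and they all have the same dimension. So their closures are distinct components. They are nilpotent by (3.1).

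At a point $(E_\lambda,\phi)$, Lemma 2.1 and (3.2) give
$$\dim T_M\mathfrak C_{p,q}=2pq+\dim\operatorname{coker}(\operatorname{ad}\phi).$$
A component has multiplicity one exactly when the scheme is smooth at a general point of it. The criterion follows. ∎

For any $\lambda$ with $|\lambda|\le p$, we now define $\mathfrak C_\lambda=\mathcal X_\lambda^{(p-|\lambda|)}$, where $\mathcal X_\lambda$ is taken in $\mathfrak C_{|\lambda|,|\lambda|+r}$. By Proposition 2.5, this is a component of $\mathfrak C_{p,q}$ of dimension $2pq+p-|\lambda|$, with the same multiplicity as $\mathcal X_\lambda$.

# Part II. Computations

## 4. Multiplicities

For $1\le i<r$, let $C_i$ be the $k$-algebra representing factorizations
$$X^r=g(X)g'(X)$$
into monic polynomials of degrees $r-i$ and $i$. This is the standard presentation of the cohomology ring of the Grassmannian of $i$-planes in $\mathbb C^r$, with coefficients in $k$. So $C_i$ is a local Artinian algebra of dimension $\binom ri$.

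**Lemma 4.1.** *Let $A=k[z]_{(z)}[X]/(X^r)$. The functor of flat deformations of the quotient $A\to A/(z,X^{r-i})$ is pro-represented by a power series ring in $r-i$ variables over $C_i$.*

*Proof.* A flat deformation over $\Lambda$ has basis $1,X,\dots,X^{r-i-1}$. Its ideal is therefore $(g(X),z-h(X))$, for a unique monic lift $g$ of $X^{r-i}$ and a unique $h\in\mathfrak m_\Lambda[X]$ of degree less than $r-i$.

Conversely, such $g$ and $h$ define a flat quotient of $A\otimes\Lambda$ exactly when $g$ divides $X^r$. There is no condition on $h$. ∎

*Proof of Theorem 1.2.* Only the multiplicity formula remains, and we may assume $|\lambda|=p$. Put $E=E_\lambda$ and $d_i=\lambda_i-\lambda_{i+1}-2\ge0$. Choose nonzero binary forms $\phi_i$ of degrees $d_i$ whose product has no repeated zero. Let $\phi$ be the Higgs field whose only nonzero entries are
$$\phi_i:\mathcal O(\lambda_{i+1})\to\mathcal O(\lambda_i-2).$$
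Choose a framing, and let $M\in\mathcal X_\lambda$ be the resulting point.

Let $\psi:E\to\mathcal O(\lambda_1)$ be the first projection. Put
$$F=\bigoplus_{j=0}^{r-1}\mathcal O(\lambda_1-2j),$$
with Higgs field $e(f_0,\dots,f_{r-1})=(f_1,\dots,f_{r-1},0)$. The map
$$\iota=(\psi,\psi\phi,\dots,\psi\phi^{r-1}):E\to F \tag{4.1}$$
intertwines $\phi$ and $e$. It is the diagonal matrix with entries $1,\phi_1,\phi_1\phi_2,\dots,\phi_1\cdots\phi_{r-1}$. So it is injective, and its cokernel has finite length.

Let $\mathcal Q(\Lambda)$ be the set of $\Lambda$-flat quotients of $F\otimes\Lambda$ that lift $F/\iota(E)$ and have $e$-stable kernel. We claim that $\mathcal Q$ is the deformation functor of the triple $(E,\phi,\psi)$.

Given a deformation $(E',\phi',\psi')$, formula (4.1) defines a map $E'\to F\otimes\Lambda$. It intertwines the Higgs fields, because (3.1) holds over $\Lambda$. It is a map of $\Lambda$-flat sheaves with injective reduction, so it is injective with flat cokernel. Conversely, the kernel $E'$ of a point of $\mathcal Q(\Lambda)$ is a vector bundle lifting $E$. We take $\phi'=e|_{E'}$ and let $\psi'$ be the first projection. For this triple, (4.1) is the inclusion. The two constructions are inverse, and the triples have no nontrivial automorphisms. This proves the claim.

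The functor $\mathcal Q$ is a product of local factors, indexed by the zeros of the $\phi_i$. At a zero of $\phi_i$, choose an affine coordinate $z$ vanishing there and trivialize $\mathcal O(1)$. Letting $X$ act by $e$, the stalk of $F$ is free of rank one over the ring $A$ of Lemma 4.1, generated by the last basis vector. The first $i$ diagonal entries of $\iota$ are units, and the others vanish to order one. So the stalk of $\iota(E)$ is the ideal $(z,X^{r-i})$. By Lemma 4.1, $\mathcal Q$ is pro-represented by a power series ring over
$$C=\bigotimes_{i=1}^{r-1}C_i^{\otimes d_i}.$$

Now consider the functor of deformations of $(E,\phi,\psi)$ together with the framing. We describe it in two ways.

First, it is obtained from $\mathcal Q$ by lifting bases in the free modules $H^0(E'(-1))$ and $H^0(E')$. So it is pro-represented by a power series ring over $C$.

Second, by Proposition 3.1 it is obtained from the functor of lifts of $M$ by lifting $\psi$. Since $H^1(E^\vee(\lambda_1))=0$, the module $H^0(E'^\vee(\lambda_1))$ is free and commutes with base change. So the same functor is pro-represented by a power series ring over $\widehat{\mathcal O}_M$.

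By $(*)$, the multiplicity of $\mathcal X_\lambda$ is $\dim_kC=\prod_i\binom ri^{d_i}$. ∎

## 5. The generically reduced cases

Corollary 2.6 covers $q=p$. In this section we treat the other positive cases of Theorem 1.1.

### 5.1. The case $q=p+1$

**Proposition 5.1.** *For $p\ge1$, the nilpotent components of $\mathfrak C_{p,p+1}$ are the linear spaces $\{a=0\}$ and $\{b=0\}$. The scheme $\mathfrak C_{p,p+1}$ is generically reduced and has exactly $2p+1$ components.*

*Proof.* The space $\{b=0\}$ is $\mathcal X_{(p)}$. A line bundle has no nonzero Higgs field, so Proposition 3.2 shows that this is a nilpotent component of multiplicity one. By duality the same holds for $\{a=0\}$.

Let $\mathcal X$ be any nilpotent component, and let $\rho$ be the generic rank of $a$ on it. By (2.1) we have $\operatorname{rank}a+\operatorname{rank}b\le2p$. Using duality, we may assume $\rho\le p$. Let $\mathcal X^\circ$ be the set of points of $\mathcal X$ that have $\operatorname{rank}a=\rho$ and lie on no other component. It is a nonempty $K$-stable open subset of $\mathfrak C_{p,p+1}$.

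Write $V_1=H\oplus kw$, and let $\mathcal Z\subseteq\mathfrak C_{p,p+1}$ be the closed subset where $\operatorname{im}a\subseteq H$. A point of $\mathcal Z$ consists of a module structure on $V_0\oplus H$ and a vector $b(w)\in V_0\otimes U$ killed by $a$. So $\mathcal Z$ is defined by $p$ equations in $\mathfrak C_{p,p}\times\mathbb A^{2p}$. By Corollary 2.6, every component of $\mathcal Z$ has dimension at least $2p^2+2p$.

On the other hand, consider the pairs $(M,H')$ with $M\in\mathcal X^\circ$ and $H'\subseteq V_1$ a hyperplane containing $\operatorname{im}a$. By Lemma 2.2 they form a variety of dimension $2p(p+1)+p-\rho$. It maps $K$-equivariantly to the space $\mathbb P^p$ of hyperplanes, on which $K$ is transitive. Its fiber over $H$ is $\mathcal X^\circ\cap\mathcal Z$. This is therefore a nonempty open subset of $\mathcal Z$ of dimension $2p^2+2p-\rho$.

Hence $\rho=0$ and $\mathcal X=\{a=0\}$. Proposition 2.5 now gives two components for each $n<p$ and one for $n=p$, all of multiplicity one. ∎

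### 5.2. The case $q\ge2p$

**Proposition 5.2.** *Suppose that $q\ge2p$, and that $\mathfrak C_{m,p}$ is generically reduced for all $0\le m\le p$. Then $\mathfrak C_{p,q}$ is generically reduced.*

*Proof.* For $0\le m\le2p$, let $\mathcal E_m\subseteq\mathfrak C_{p,q}$ be the open subscheme where $\operatorname{rank}b\ge m$ and $\operatorname{rank}a\ge2p-m$. We first show that the union of the $\mathcal E_m$ is dense.

Take a point with $\operatorname{rank}a+\operatorname{rank}b<2p$. There is a linear form $\xi$ on $V_0\otimes U$ which vanishes on $\operatorname{im}b$ but not on $\ker a$. Since $q\ge2p$, there is also a vector $w\in\ker b$ outside $\operatorname{im}a$. The pairs $(a+s\,w\otimes\xi,\ b)$ satisfy (2.1) for all $s\in k$, and the first map has larger rank when $s\ne0$. Density follows by descending induction on $\operatorname{rank}a+\operatorname{rank}b$.

Duality exchanges $\mathcal E_m$ and $\mathcal E_{2p-m}$. So it suffices to show that $\mathcal E_m$ is generically reduced for $m\le p$.

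Let $W$ and $Q$ be the tautological subbundle and quotient bundle on the Grassmannian of $m$-planes in $V_0\otimes U$. Let $\mathcal Y_m$ be the scheme of pairs $(W,\Xi)$, where $\Xi:Q\to W$ has partial trace zero as an endomorphism of $V_0\otimes U$. For a vector space $V'$ of dimension at least $m$, let $\mathcal T(V')$ be the scheme of triples
$$(W,\ a:Q\to V',\ b:V'\to W)$$
with $b$ surjective and $\operatorname{tr}_U(ba)=0$.

For a surjective $b$, the linear map $a\mapsto ba$ is surjective. So the morphism $(W,a,b)\mapsto(W,ba)$ is smooth and surjective before we impose the trace condition. By base change, $\mathcal T(V')\to\mathcal Y_m$ is smooth and surjective.

If $\dim V'=m$, then (2.1) identifies $\mathcal T(V')$ with the open subscheme of $\mathfrak C_{p,m}\cong\mathfrak C_{m,p}$ where $b$ is injective. By hypothesis this is generically reduced. Hence so are $\mathcal Y_m$ and $\mathcal T(V_1)$.

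It remains to identify $\mathcal E_m$ with an open subscheme of $\mathcal T(V_1)$. Take a point of $\mathcal E_m$ over a local ring. Since $b$ has a unit $m\times m$ minor, its image contains a free direct summand $W$ of $V_0\otimes U$ of rank $m$. The map $a$ kills $W$. It has a unit minor of size $2p-m$, so it is split injective on the quotient by $W$. Therefore $\ker a=W=\operatorname{im}b$. Thus $\mathcal E_m$ is the open subscheme of $\mathcal T(V_1)$ where $a$ is injective. ∎

## 6. Proof of the main theorem

*Proof of Theorem 1.1.* Case (1) is Corollary 2.6 together with Proposition 5.1.

For case (2) we use induction on $p$, starting from the reduced point $\mathfrak C_{0,q}$. Let $p\le4$ and $0\le m\le p$. If $m\ge p-1$, then $\mathfrak C_{m,p}$ is a point or falls under case (1). Otherwise $m\le2$ and $p\ge m+2\ge2m$, so the inductive hypothesis applies. Proposition 5.2 now gives case (2).

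Put $r=q-p$. If neither (1) nor (2) holds, then $r\ge2$, and either $p\ge r+1$ or $p\ge5$. In each case we find a $\lambda$ with $|\lambda|\le p$ for which $\operatorname{ad}\phi$ is never surjective. By Propositions 3.2 and 2.5, the component $\mathfrak C_\lambda$ then has multiplicity greater than one.

Suppose that $p\ge r+1$, and take $E=\mathcal O(r+1)\oplus\mathcal O^{r-1}$. Its space of Higgs fields is $\operatorname{Hom}(\mathcal O^{r-1},\mathcal O(r-1))$, of dimension $r(r-1)$. An endomorphism of $E$ is block triangular, with diagonal blocks $c\in k$ and $h\in\operatorname{End}(k^{r-1})$. Its commutator with $\phi$ is $\phi\circ(c-h)$. So the image of $\operatorname{ad}\phi$ has dimension at most $(r-1)^2<r(r-1)$.

Suppose that $p\ge5$, and take $E=E'\oplus\mathcal O^{r-2}$ with $E'=\mathcal O(4)\oplus\mathcal O(1)$. Every endomorphism and every Higgs field of $E$ preserves $E'$, and every Higgs field on $E'$ extends to $E$. So if $\operatorname{ad}\phi$ were surjective, the same would be true for $\phi'=\phi|_{E'}$. But the Higgs fields on $E'$ form the two-dimensional space $\operatorname{Hom}(\mathcal O(1),\mathcal O(2))$, while the image of $\operatorname{ad}\phi'$ is $k\phi'$. ∎

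**Remark.** The smallest example can be written down explicitly. The component $\mathcal X_{(3,0)}$ of $\mathfrak C_{3,5}$ has dimension $30$ and multiplicity $2$. Up to a linear change of $x$ and $y$, its general point is the module
$$(x,y^2)/(x,y)^4,$$
graded by the parity of the degree. An even endomorphism sends $x$ to $cx+f$ and $y^2$ to $cy^2$, where $c\in k$ and $f$ is a cubic form. So $\dim\operatorname{End}(M)=5$, and by Lemma 2.1 the tangent space has dimension $31$.

**Remark.** The components $\mathfrak C_\lambda$ and their duals do not exhaust $\mathfrak C_{p,q}$, so Section 5.2 cannot be replaced by a computation on $\mathcal V_{p,q}$.

Consider the $\mathbb Z$-graded module with pieces $M^0=(\operatorname{Sym}^2U)^*$, $M^1=M^0\otimes U$ and $M^2=k$, where $tf=f\otimes t$ and $t(f\otimes u)=f(tu)$. It is a nilpotent point of $\mathfrak C_{4,6}$, with $\operatorname{End}(M)=k\oplus\operatorname{Hom}(M^0,M^2)$ of dimension $4$. Its orbit and its tangent space both have dimension $48$, so the orbit is open. Both $M$ and its dual have a nonzero even vector killed by $x$ and $y$. Hence neither lies in $\mathcal V_{4,6}$.

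## References

[Bul11] M. Bulois, *Irregular locus of the commuting variety of reductive symmetric Lie algebras and rigid pairs*, Transform. Groups 16 (2011).

[GLS11] C. Geiss, B. Leclerc and J. Schröer, *Kac–Moody groups and cluster algebras*, Adv. Math. 228 (2011).

[GS05] C. Geiss and J. Schröer, *Extension-orthogonal components of preprojective varieties*, Trans. Amer. Math. Soc. 357 (2005).

[HH22] T. Hausel and N. Hitchin, *Very stable Higgs bundles, equivariant multiplicity and mirror symmetry*, Invent. Math. 228 (2022).

[Lus91] G. Lusztig, *Quivers, perverse sheaves, and quantized enveloping algebras*, J. Amer. Math. Soc. 4 (1991).

[Man24] J. Manning, *Mod $\ell$ multiplicities in certain $U(4)$ Shimura varieties*, arXiv:2410.08795.

[MT55] T. S. Motzkin and O. Taussky, *Pairs of matrices with property L. II*, Trans. Amer. Math. Soc. 80 (1955).

[Pan94] D. I. Panyushev, *The Jacobian modules of a representation of a Lie algebra and geometry of commuting varieties*, Compositio Math. 94 (1994).

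[PY07] D. I. Panyushev and O. Yakimova, *Symmetric pairs and associated commuting varieties*, Math. Proc. Cambridge Philos. Soc. 143 (2007).

[Ric79] R. W. Richardson, *Commuting varieties of semisimple Lie algebras and algebraic groups*, Compositio Math. 38 (1979).

[SY26] J. Sempliner and X. Yang, *On the normality of the commuting scheme*, arXiv:2609.27360.
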